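\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[A direct proof of Schauder-type estimates]{A direct proof of Schauder-type estimates for fully nonlinear degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nascimento's sharp pointwise $C^{1,\beta}$ estimate for degenerate fully nonlinear elliptic equations at a point where the source vanishes. Two maximum principle arguments show that a rescaled solution, minus an affine function of arbitrary slope, lies within an explicit distance of a solution of the frozen homogeneous equation. No compactness argument and no earlier result on degenerate equations is needed.
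\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of equations modeled on
\begin{equation}\label{model}
 |\nabla u|^{\gamma}F(x,D^2u)=f(x),
\end{equation}
with $F$ uniformly elliptic, goes back to Birindelli and Demengel \cite{BD}. For bounded $f$, H\"older continuity of the gradient is due to Imbert and Silvestre \cite{IS}. Ara\'ujo, Ricarte and Teixeira \cite{ART} then found the sharp exponent $\min\{\alpha_0^-,\frac1{1+\gamma}\}$, where $\alpha_0$ is the exponent of the homogeneous equation with constant coefficients.

More is true where the source vanishes. Nascimento \cite[Theorem 1]{N} proved that if $|f(x)|\le K|x|^\theta$, then the exponent at the origin rises to $\min\{\alpha_0^-,\frac{1+\theta}{1+\gamma}\}$. The second threshold is dictated by the radial example of \cite{IS},
\[
 u(x)=|x|^{1+\frac{1+\theta}{1+\gamma}},\qquad |\nabla u|^\gamma\Delta u=c\,|x|^\theta .
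\]
Our purpose is to give a simpler proof of Nascimento's theorem.

The argument in \cite{N} starts from the $C^{1,\alpha}$ theory of \cite{IS,ART} and splits according to the size of $\nabla u(0)$ relative to the scale. Small gradients are treated by compactness and the cutting lemma \cite[Lemma 6]{IS}, which removes the factor $|\nabla u|^\gamma$ from the limit equation. Large gradients are treated with the uniformly elliptic estimates of \cite{T}.

The theorem has since been extended to other equations, with proofs built from similar parts. For $F$ independent of $x$, Wang, Yin and Zhuang \cite{WYZ} allow sources in $L^q$. They use the same dichotomy, a cutting lemma and the measure estimates of Kim and Lee \cite{KL}. Cosmo, Costa and Marcon \cite{CCM} allow variable exponents and Hamiltonian terms, again for $F$ independent of $x$. As in \cite{IS}, they prove separate continuity estimates for large and for bounded slopes, and then argue by compactness.

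The difficulty is always the same. Once an affine function has been subtracted from $u$, the remainder $v$ solves an equation that degenerates where $\nabla v=-q$, and there is no bound on the vector $q$. We deal with this by letting the test functions depend on $q$, in two ways.
\begin{itemize}
\item We double variables with a concave modulus that has a \emph{corner}, at which its slope jumps over the value $|q|$. The degeneracy is then never met, and one computation gives a $C^{0,1/2}$ bound for all $q$.
\item We take a sup-convolution with a \emph{tilted cubic} kernel, whose Hessian vanishes where its gradient equals $-q$. Where the equation gives no information, the kernel supplies the missing inequality. Thus $v$ can be compared directly with a solution of the frozen equation.
\end{itemize}
The usual iteration then finishes the proof. This dispenses with the $C^{1,\alpha}$ theory and the Harnack inequality for degenerate equations, the cutting lemma, the passage to a limit equation, the variable coefficient theory, and the dichotomy on $\nabla u(0)$.

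Several ideas are borrowed. The iteration is Caffarelli's \cite{C}, and the plan of making it uniform in $q$ is that of \cite{IS}. Lemma \ref{holder} is an instance of the method of Ishii and Lions \cite{IL}. Convolution with a superquadratic kernel, as a way of controlling the Hessian at critical points, was used by Julin and Juutinen \cite{JJ} for the $p$-Laplacian. What we have not seen elsewhere is the corner, and the use of a tilted kernel to obtain an approximation lemma with a rate independent of $q$.

Section \ref{sec:main} contains the hypotheses, the statement, and the three classical facts that we quote. The proof occupies Section \ref{sec:proof}.

\section{Assumptions, main result and further remarks}\label{sec:main}

Let $Sym(n)$ be the space of symmetric $n\times n$ matrices, with the operator norm. For $0<\lambda\le\Lambda$, the Pucci operators are
\[
 \mathcal M^+(M)=\Lambda\tr M^+-\lambda\tr M^-,\qquad
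 \mathcal M^-(M)=\lambda\tr M^+-\Lambda\tr M^-,
\]
where $M^\pm\ge0$ are the positive and negative parts of $M$. We consider
\begin{equation}\label{eq}
 \mathcal D(x,\nabla u)\,F(x,D^2u)=f(x)\quad\text{in }B_1\subset\R^n
\end{equation}
under the following hypotheses, for all $x\in B_1$, $p\in\R^n$ and $M,M'\in Sym(n)$. The operator $F$ is \emph{$(\lambda,\Lambda)$-elliptic}, by which we mean that $F(x,0)=0$ and
\begin{equation}\label{A1}\tag{A1}
 \mathcal M^-(M-M')\le F(x,M)-F(x,M')\le\mathcal M^+(M-M').
\end{equation}
The degeneracy law satisfies, for some $\tilde\lambda>0$ and $\gamma\ge0$,
\begin{equation}\label{A2}\tag{A2}
 \mathcal D(x,p)\ge\tilde\lambda|p|^\gamma .
\end{equation}
The coefficients satisfy, for some $K_1,\bar\alpha>0$,
\begin{equation}\label{A3}\tag{A3}
 |F(x,M)-F(0,M)|\le K_1|x|^{\bar\alpha}\,(1+\|M\|).
\end{equation}
The source satisfies, for some $K_2>0$ and $\theta\ge0$,
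\begin{equation}\label{A4}\tag{A4}
 |f(x)|\le K_2|x|^\theta .
\end{equation}
These conditions follow from those of \cite{N}. There, in addition, $\gamma,\theta\in(0,1)$, the law $\mathcal D$ is bounded above by a multiple of $|p|^\gamma$, and \eqref{A3} is required around every point.

Solutions are taken in the viscosity sense. As in \cite{CIL}, $J^{2,+}u(x)$ is the set of pairs $(\nabla\varphi(x),D^2\varphi(x))$ with $\varphi\in C^2$ touching $u$ from above at $x$, and $J^{2,-}u(x)$ is defined by touching from below. A bar denotes the corresponding limiting jets. The equation enters only through the following consequence of \eqref{A2} and \eqref{A4}:
\begin{equation}\label{used}
 \pm F(x,X)\ge-\frac{K_2|x|^\theta}{\tilde\lambda|p|^\gamma}
 \qquad\text{if }(p,X)\in J^{2,\pm}u(x)\text{ and }p\ne0 .
\end{equation}

We quote three classical facts.

\smallskip
\noindent\textbf{Theorem on sums} \cite[Theorem 3.2]{CIL}. Let $v_1,v_2$ be continuous, and let $v_1(x)-v_2(y)-\psi(x-y)$ have an interior local maximum at $(\bar x,\bar y)$. Suppose that $\psi$ is $C^2$ near $\bar x-\bar y$, with gradient $p$ and Hessian $Z$ at that point. Then for each $\kappa>0$ there are $X,Y$ with $(p,X)\in\bar J^{2,+}v_1(\bar x)$ and $(p,Y)\in\bar J^{2,-}v_2(\bar y)$ such that, for all $\xi,\eta\in\R^n$,
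\begin{equation}\label{sums}
\begin{aligned}
 X\xi\cdot\xi-Y\eta\cdot\eta&\ge-(\kappa^{-1}+2\|Z\|)(|\xi|^2+|\eta|^2),\\
 X\xi\cdot\xi-Y\eta\cdot\eta&\le(Z+2\kappa Z^2)(\xi-\eta)\cdot(\xi-\eta).
\end{aligned}
\end{equation}

\smallskip
\noindent\textbf{Dirichlet problem} (see \cite{IL}, \cite[Section 4]{CIL} and \cite[Chapter 5]{CC}). Let $G$ be $(\lambda,\Lambda)$-elliptic and independent of $x$. In a ball, the equation $G(D^2h)=0$ obeys the comparison principle for continuous viscosity sub- and supersolutions. For any continuous boundary data it has a solution, continuous up to the boundary.

\smallskip
\noindent\textbf{The exponent $\alpha_0$} \cite[Corollary 5.7]{CC}. There are $\alpha_0\in(0,1]$ and $C_0>0$ such that every bounded solution of $F(0,D^2h)=0$ in $B_1$ satisfies
\begin{equation}\label{alpha0}
 |h(x)-h(0)-\nabla h(0)\cdot x|\le C_0\|h\|_{L^\infty(B_1)}|x|^{1+\alpha_0}\quad\text{in }B_{1/2}.
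\end{equation}
They can be chosen to depend only on $n,\lambda,\Lambda$. Below, $(\alpha_0,C_0)$ is \emph{any} pair for which \eqref{alpha0} holds. Since we only consider $\beta<\alpha_0$, it does not matter whether the optimal exponent is attained.

\begin{theorem}[Nascimento]\label{main}
Assume \eqref{A1}--\eqref{A4}, let $u\in C(B_1)$ be a bounded viscosity solution of \eqref{eq}, and let
\[
 \beta\in(0,\alpha_0)\cap\Big(0,\frac{1+\theta}{1+\gamma}\Big].
\]
Then $u$ is differentiable at the origin and, for all $x\in B_1$,
\[
 |u(x)-u(0)-\nabla u(0)\cdot x|\le
 C\Big(1+\|u\|_{L^\infty(B_1)}+(K_2/\tilde\lambda)^{\frac1{1+\gamma}}\Big)|x|^{1+\beta},
\]
where $C$ depends only on $n,\lambda,\Lambda,K_1,\bar\alpha,\alpha_0,C_0$ and $\beta$.
\end{theorem}

The case $\alpha_0=1$ gives \cite[Theorem 2]{N}.

\begin{corollary}
Suppose in addition that $\theta\ge\gamma$, and that solutions of $F(0,D^2h)=0$ in $B_1$ satisfy $\|h\|_{C^{1,1}(B_{1/2})}\le\bar C\|h\|_{L^\infty(B_1)}$. Then the estimate of Theorem \ref{main} holds for every $\beta\in(0,1)$.
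\end{corollary}

\begin{remark}
The value $\theta=0$ is allowed. If $f$ is bounded and \eqref{A3} holds around every point, the theorem can therefore be applied at every point. So the argument below also proves the interior gradient regularity of \cite{IS}, with the sharp exponent of \cite{ART}.
\end{remark}

\begin{remark}
The estimate at local extrema, \cite[Theorem 3]{N}, is a separate statement and plays no role here. We only note that its growth rate can be read off from the Harnack inequality of \cite{IS2}. That inequality gives $\sup_{B_{1/2}}v\le C(n,\lambda,\Lambda)$ whenever $v\ge0$ in $B_1$, $v(0)=0$, and $\mathcal M^-(D^2v)\le1$ and $\mathcal M^+(D^2v)\ge-1$ hold where $|\nabla v|\ge1$. Suppose $u\ge u(0)$ in $B_r$, $r<1$, and put $a=(K_2r^{1+\theta}/\tilde\lambda)^{1/(1+\gamma)}$. By \eqref{used}, $v(x)=(u(rx)-u(0))/(ar)$ is such a function. Hence $u-u(0)\le Car=C'r^{2+\frac{\theta-\gamma}{1+\gamma}}$ in $B_{r/2}$.
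\end{remark}

\section{Improved gradient regularity}\label{sec:proof}

We first record what remains of the equation after subtracting an affine function and rescaling. Let $G:Sym(n)\to\R$ be $(\lambda,\Lambda)$-elliptic, $q\in\R^n$ and $\eps>0$. We call $v\in C(\overline B_1)$ a \emph{normalized solution} of
\begin{equation}\label{class}
 |G(D^2v)|\le\eps\,(1+\|D^2v\|)\quad\text{where }|\nabla v+q|>\eps
\end{equation}
if $|v|\le1$ and, for all $x\in B_1$,
\[
 \pm G(X)\ge-\eps(1+\|X\|)\quad\text{whenever }(p,X)\in J^{2,\pm}v(x)\text{ and }|p+q|>\eps .
\]
The condition on $p$ is open, so these inequalities extend to limiting jets. The definition is invariant under replacing $v$, $q$, $G$ by $-v$, $-q$, $-G(-\,\cdot\,)$.

Let $u$ and $\beta$ be as in Theorem \ref{main}. Let $0<r<1$ and $N\ge1$, and let $\ell$ be an affine function with $|u-\ell|\le Nr^{1+\beta}$ in $B_r$. Put $\mu=Nr^{\beta-1}\ge1$ and
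\begin{equation}\label{scaling}
 v(x)=\frac{(u-\ell)(rx)}{Nr^{1+\beta}},\qquad q=\frac{\nabla\ell}{Nr^\beta},\qquad G(M)=\frac{F(0,\mu M)}{\mu}.
\end{equation}
Then $G$ is $(\lambda,\Lambda)$-elliptic. If $(p,X)\in J^{2,\pm}v(x)$, then $(Nr^\beta(p+q),\mu X)$ belongs to $J^{2,\pm}u(rx)$. When $|p+q|>\eps$, \eqref{used} and \eqref{A3} thus give
\[
 \pm G(X)\ge-\frac{K_2\,r^{1+\theta-\beta(1+\gamma)}}{\tilde\lambda\,\eps^\gamma N^{1+\gamma}}-K_1r^{\bar\alpha}\big(\mu^{-1}+\|X\|\big).
\]
Since $\beta(1+\gamma)\le1+\theta$, we conclude that $v$ is a normalized solution of \eqref{class} as soon as
\begin{equation}\label{small}
 K_1r^{\bar\alpha}\le\eps/2\qquad\text{and}\qquad(\eps N)^{1+\gamma}\ge2K_2/\tilde\lambda .
\end{equation}

\subsection{A H\"older estimate for all slopes}

\begin{lemma}[H\"older estimate]\label{holder}
Let $v$ be a normalized solution of \eqref{class} with $\eps\le\min\{1,\lambda/16\}$, and set $L=(64n\Lambda+66)/\lambda$. Then
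\[
 |v(x)-v(y)|\le4L|x-y|^{1/2}\quad\text{for all }x,y\in B_{1/2}.
\]
\end{lemma}

\begin{proof}
Consider the modulus
\[
 g(t)=L\min\Big\{4\sqrt t,\ \sqrt t+\frac{3L}{|q|}\Big\},
\]
where the second entry is $+\infty$ if $q=0$. At its corner $\sqrt t=L/|q|$, the slope of $g$ drops from $2|q|$ to $|q|/2$. Fix $x_0\in B_{1/2}$. It suffices to show that
\[
 \Phi(x,y)=v(x)-32|x-x_0|^2-v(y)-g(|x-y|)\le0\quad\text{on }\overline B_1\times\overline B_1,
\]
and then to take $x=x_0$.

Suppose that $\Phi$ has a positive maximum at $(\bar x,\bar y)$, and let $t=|\bar x-\bar y|$. Then $t>0$ and $32|\bar x-x_0|^2+L\sqrt t<2$. As $L>64$, we get $|\bar x-x_0|<1/4$ and $t<1/4$, so $\bar x,\bar y\in B_1$. Set
\[
 A=4L\quad\text{if }|q|\le L/\sqrt t,\qquad A=L\quad\text{otherwise}.
\]
This is the coefficient of the square root in a branch of $g$ that is active at $t$. That branch lies above $g$ and agrees with it at $t$. Hence $(\bar x,\bar y)$ also maximizes
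\[
 \big(v(x)-32|x-x_0|^2\big)-v(y)-A|x-y|^{1/2}.
\]
With $e=(\bar x-\bar y)/t$, the gradient and Hessian of $A|\cdot|^{1/2}$ at $\bar x-\bar y$ are
\[
 p=\frac{A}{2\sqrt t}\,e,\qquad Z=m\,(2I-3\,e\otimes e),\qquad\text{where }m=\frac{A}{4t^{3/2}}>2L .
\]
By the choice of $A$, either $|q|\le|p|/2$ or $|q|\ge2|p|$. In both cases
\begin{equation}\label{away}
 |p+q|\ge|p|/2\ge L/2>32 .
\end{equation}

Apply the theorem on sums with $\kappa=1/(4m)$. It gives
\[
 \big(p+64(\bar x-x_0),\,X+64I\big)\in\bar J^{2,+}v(\bar x),\qquad(p,Y)\in\bar J^{2,-}v(\bar y).
\]
We have $\|Z\|\le2m$, and $Z+2\kappa Z^2$ has eigenvalue $-m/2$ along $e$ and $4m$ on $e^\perp$. In \eqref{sums}, take first $\xi=0$ or $\eta=0$, then $\xi=\eta$, and finally $\xi=-\eta=e$. We obtain
\[
 \|X\|,\|Y\|\le8m,\qquad X\le Y,\qquad(X-Y)e\cdot e\le-2m .
\]
In particular $\mathcal M^+(X-Y)\le-2\lambda m$. By \eqref{away} and $64|\bar x-x_0|<16$, inequality \eqref{class} applies to both jets. Therefore
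\[
 -66-\lambda m\le-\eps(66+16m)\le G(X+64I)-G(Y)\le64n\Lambda-2\lambda m .
\]
This says that $m\le L$, a contradiction.
\end{proof}

\subsection{Approximation by comparison}

\begin{lemma}[Approximation lemma]\label{approx}
Let $v$ be a normalized solution of \eqref{class} with $\eps\le\eps_0:=\min\{13^{-4},\lambda/16\}$. Let $h$ solve $G(D^2h)=0$ in $B_{1/4}$, with $h=v$ on $\partial B_{1/4}$. Then
\[
 |v-h|\le C_1\eps^{1/8}\quad\text{in }B_{1/4},
\]
where $C_1$ depends only on $n,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
In this proof, constants depend only on $n,\lambda,\Lambda$. Put $\tau=\eps^{1/4}$, so that $3\tau<1/4$. By symmetry, it is enough to prove that $v\le h+C_1\sqrt\tau$.

Let $b=\tau q$ if $|\tau q|\le6$, and $b=0$ otherwise. For $x\in\overline B_{1/4}$ define
\[
 w(x)=\max_{|z|\le3}\big\{v(x+\tau z)-\psi(z)\big\},\qquad\psi(z)=|z|^3-b\cdot z+c,
\]
with the constant $c$ chosen so that $\min_{|z|\le3}\psi=0$. The function $w$ is continuous, and Lemma \ref{holder} gives
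\begin{equation}\label{close}
 |w-v|\le4L\sqrt{3\tau}\le7L\sqrt\tau\quad\text{in }\overline B_{1/4}.
\end{equation}
We claim that, in the viscosity sense and with no restriction on the gradient,
\begin{equation}\label{sub}
 G(D^2w)\ge-C\sqrt\tau\quad\text{in }B_{1/4}.
\end{equation}

Let $\varphi\in C^2$ touch $w$ from above at $\bar x\in B_{1/4}$, and write $p=\nabla\varphi(\bar x)$ and $X=D^2\varphi(\bar x)$. Let $z$ attain the maximum that defines $w(\bar x)$, and set $\bar y=\bar x+\tau z$. Comparing $z$ with the competitor $0$, we find
\begin{equation}\label{zbound}
 |z|^3\le2+|b||z| .
\end{equation}
Since $|b|\le6$, this excludes $|z|=3$. Hence
\[
 v(y)-\psi\Big(\frac{y-x}{\tau}\Big)\le w(x)\le\varphi(x)\quad\text{for $(x,y)$ near $(\bar x,\bar y)$},
\]
with equality at $(\bar x,\bar y)$. Taking $x=y-\tau z$ shows that $(p,X)\in J^{2,+}v(\bar y)$. Taking $y=\bar y$ shows that $\varphi(x)+\psi((\bar y-x)/\tau)$ has a local minimum at $\bar x$, whence
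\begin{equation}\label{jet}
 \tau p=3|z|z-b,\qquad X\ge-\tau^{-2}D^2\psi(z)\ge-6\tau^{-2}|z|\,I .
\end{equation}

\textbf{Case 1:} $|p+q|\le\eps$. Here we use the kernel. If we had $|\tau q|>6$, then $b=0$, and \eqref{zbound} and \eqref{jet} would give $|\tau p|\le3\cdot2^{2/3}<5$. Then $\tau|p+q|>1$, which is false. So $b=\tau q$, and \eqref{jet} yields $3|z|^2=\tau|p+q|\le\tau^5$. It follows that $X\ge-6\sqrt\tau\,I$, and so $G(X)\ge-6n\Lambda\sqrt\tau$.

\textbf{Case 2:} $|p+q|>\eps$. Here we use the equation. We may assume that $G(X)<0$. Then $\mathcal M^-(X)<0$, that is, $\lambda\tr X^+<\Lambda\tr X^-$. Since $X\ge-18\tau^{-2}I$ by \eqref{jet}, we get $\|X\|\le C\tau^{-2}$. Now \eqref{class} at $\bar y$ gives $G(X)\ge-\tau^4(1+\|X\|)\ge-C\tau^2$.

This proves \eqref{sub}. By \eqref{sub} and \eqref{close}, for a large enough constant $C'$ the function
\[
 w+C'\sqrt\tau\,(|x|^2-1)
\]
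is a subsolution of $G=0$ in $B_{1/4}$ and lies below $v=h$ on $\partial B_{1/4}$. By comparison it lies below $h$ in $B_{1/4}$. Using \eqref{close} again, we obtain $v\le h+(7L+C')\sqrt\tau$.
\end{proof}

\subsection{Sharp regularity}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\rho\in(0,1/8]$, then $\eps\in(0,\eps_0]$, and then $r_0\in(0,1/2]$, so that
\[
 16C_0\rho^{\alpha_0-\beta}\le\tfrac12,\qquad
 C_1\eps^{1/8}\le\tfrac12\rho^{1+\beta},\qquad
 K_1r_0^{\bar\alpha}\le\tfrac12\eps .
\]
Set $r_k=\rho^kr_0$ and
\[
 N=1+r_0^{-1-\beta}\|u\|_{L^\infty(B_1)}+\eps^{-1}(2K_2/\tilde\lambda)^{\frac1{1+\gamma}} .
\]
Then \eqref{small} holds for every $r\le r_0$. We construct affine functions $\ell_k$ such that
\begin{equation}\label{iter}
 |u-\ell_k|\le Nr_k^{1+\beta}\quad\text{in }B_{r_k}.
\end{equation}

Take $\ell_0=0$. Given $\ell_k$, define $\mu$, $v$, $q$ and $G$ as in \eqref{scaling}, with $r=r_k$ and $\ell=\ell_k$. Then $v$ is a normalized solution of \eqref{class}. Let $h$ be as in Lemma \ref{approx}; by comparison, $|h|\le1$. The function $16\mu\,h(x/4)$ solves $F(0,D^2\,\cdot\,)=0$ in $B_1$. So \eqref{alpha0} provides an affine function $\tilde\ell$ with $|h-\tilde\ell|\le16C_0|x|^{1+\alpha_0}$ in $B_{1/8}$. Consequently
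\[
 |v-\tilde\ell|\le C_1\eps^{1/8}+16C_0\rho^{1+\alpha_0}\le\rho^{1+\beta}\quad\text{in }B_\rho .
\]
This is \eqref{iter} at step $k+1$, with $\ell_{k+1}(x)=\ell_k(x)+Nr_k^{1+\beta}\,\tilde\ell(x/r_k)$.

By \eqref{iter}, $|\ell_{k+1}-\ell_k|\le2Nr_k^{1+\beta}$ in $B_{r_{k+1}}$, so $|\nabla\ell_{k+1}-\nabla\ell_k|\le2\rho^{-1}Nr_k^\beta$. Thus $\nabla\ell_k$ converges to a vector $\xi$, and
\[
 |\nabla\ell_k-\xi|\le CNr_k^\beta,\qquad|\ell_k(0)-u(0)|\le Nr_k^{1+\beta},
\]
where, from now on, $C$ denotes constants depending only on $\rho$ and $\beta$. For $r_{k+1}\le|x|<r_k$, these bounds and \eqref{iter} give
\[
 |u(x)-u(0)-\xi\cdot x|\le CNr_k^{1+\beta}\le CN\rho^{-1-\beta}|x|^{1+\beta}.
\]
For $r_0\le|x|<1$ the left-hand side is also at most $CN|x|^{1+\beta}$, because $\|u\|_{L^\infty(B_1)}\le Nr_0^{1+\beta}$ and $|\xi|\le CNr_0^\beta$. Hence $u$ is differentiable at the origin, $\nabla u(0)=\xi$, and the stated estimate follows from the definition of $N$.
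\end{proof}

\begin{thebibliography}{CCM26}

\bibitem[ART15]{ART} D. J. Ara\'ujo, G. Ricarte and E. V. Teixeira, \emph{Geometric gradient estimates for solutions to degenerate elliptic equations}, Calc. Var. Partial Differential Equations \textbf{53} (2015), 605--625.

\bibitem[BD04]{BD} I. Birindelli and F. Demengel, \emph{Comparison principle and Liouville type results for singular fully nonlinear operators}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{13} (2004), 261--287.

\bibitem[Caf89]{C} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem[CC95]{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ., vol. 43, 1995.

\bibitem[CCM26]{CCM} G. Cosmo, R. R. Costa and D. Marcon, \emph{Gradient regularity for fully nonlinear equations with variable degeneracy and Hamiltonian lower-order terms}, arXiv:2606.07203.

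\bibitem[CIL92]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem[IS13]{IS} C. Imbert and L. Silvestre, \emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. \textbf{233} (2013), 196--206.

\bibitem[IS16]{IS2} C. Imbert and L. Silvestre, \emph{Estimates on elliptic equations that hold only where the gradient is large}, J. Eur. Math. Soc. \textbf{18} (2016), 1321--1338.

\bibitem[IL90]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem[JJ12]{JJ} V. Julin and P. Juutinen, \emph{A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation}, Comm. Partial Differential Equations \textbf{37} (2012), 934--946.

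\bibitem[KL26]{KL} H. Kim and S.-C. Lee, \emph{A priori estimates for solutions of degenerate fully nonlinear elliptic equations with $L^p$ data}, arXiv:2605.20650.

\bibitem[Nas24]{N} T. M. Nascimento, \emph{Schauder-type estimates for fully nonlinear degenerate elliptic equations}, arXiv:2403.07211.

\bibitem[Tei14]{T} E. V. Teixeira, \emph{Universal moduli of continuity for solutions to fully nonlinear elliptic equations}, Arch. Ration. Mech. Anal. \textbf{211} (2014), 911--927.

\bibitem[WYZ26]{WYZ} J. Wang, Y. Yin and Z. Zhuang, \emph{Sharp gradient estimates and pointwise Schauder-type estimates for degenerate or singular fully nonlinear elliptic equations with $L^q$ data}, arXiv:2612.11097.

\end{thebibliography}

\end{document}
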